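\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Existence and Size of Holographic Screens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct holographic screens in every globally hyperbolic space-time
obeying the null energy condition, without symmetry and with caustics
allowed. We then show that a positive cosmological constant does not limit
their size in four dimensions. At fixed $\Lambda>0$ there are closed
universes, obeying the dominant and strong energy conditions and wholly
visible to every observer, for which the screen area required by any null
slicing tends to infinity. Their causal diamonds can hold unbounded entropy
while respecting the covariant entropy bound. The $N$-bound, known to fail
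for $D>4$, thus fails under these energy conditions in $D=4$ as well.
\end{abstract}

\section{Holographic Screens}

\subsection{Existence and size of screens}

In Ref.~\cite{Bou99}, Bousso used the covariant entropy
bound~\cite{Bou99b} to store the information in a space-time on screens.
The space-time is sliced into null hypersurfaces, and each light-ray is
followed for as long as the area element grows. The construction was carried
out for a list of symmetric examples. That a slicing exists was checked case
by case, and the light-rays met only at centers of symmetry. Our first
result removes these restrictions. (The terms are defined in
Sec.~\ref{sec-defs}.)

\paragraph{Screen Existence Theorem}
{\em Let $M$ be a globally hyperbolic space-time of dimension $D\geq3$ with
$R_{ab}k^ak^b\geq0$ for all null $k^a$. Then $M$ admits a null slicing. Each
slice $L$ of any null slicing has a screen whose light-sheets cover $L$ and
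whose area is
\begin{equation}
A(L)=\int dy\,\sup_{\lambda\in I_y}\cA(y,\lambda),
\label{eq-AL}
\end{equation}
where $\cA(y,\lambda)$, $\lambda\in I_y$, is the area element along the
generator $y$. No screen for $L$ has smaller area.}\\[1.5ex]
Corley and Jacobson~\cite{CorJac} first advocated working with boundaries of
past and future sets. Tavakol and Ellis~\cite{TavEll} proposed ending
light-sheets where rays cross, and the boundary of the future of a surface
is characterized in Ref.~\cite{Ake}. Bousso and Engelhardt~\cite{BouEng}
proved an area law for screens, which they assume to be smooth. The theorem
above combines these ideas with standard causal theory.

It leads to the main question of this paper: how large must a screen be? In
de~Sitter space, everything an observer can see fits on a screen of area
$12\pi/\Lambda$~\cite{Bou99}. Following Banks's proposal~\cite{Ban} that
$\Lambda$ fixes the number of degrees of freedom, Bousso conjectured that
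this capacity is never exceeded~\cite{Bou00}:

\paragraph{$N$-bound}
{\em In a four-dimensional universe with cosmological constant $\Lambda>0$
and arbitrary further matter, the entropy in a causal diamond
$J^+(q_-)\cap J^-(q_+)$ is at most $N=3\pi/\Lambda$.}\\[1.5ex]
Ref.~\cite{Bou00} derives this for spherically symmetric diamonds, with
matter restricted only by energy conditions and entropy bounds, and expects
the symmetry to be inessential. Bousso, DeWolfe and Myers~\cite{BDM} found
counterexamples to the analogous bound for $D>4$. The unbounded ones are
products $\mathrm{AdS}_p\times S^q$ with $p>2$ and $q\geq2$, so they have no
four-dimensional version. A violation has been reported in four-dimensional
NUT-charged spaces~\cite{CGM}, but it concerns a thermodynamic entropy
defined at infinity. To our knowledge, the question for causal diamonds in
$D=4$ has remained open. Our main result answers it.

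\paragraph{Large Screen Theorem}
{\em There are constants $c,C,\nu>0$ such that, for every $\Lambda>0$ and
every sufficiently large even $n$, there is a smooth, spatially closed,
globally hyperbolic space-time $M_n$ of dimension four with these
properties.
\begin{enumerate}
\item It solves $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$, and $T_{ab}$ obeys the
dominant and strong energy conditions.
\item The past and the future of every inextendible timelike curve are all
of $M_n$.
\item Every null slicing of $M_n$ has a slice with $A(L)\geq cn/\Lambda$.
\item There is a causal diamond whose edge has area at least $cn/\Lambda$,
and in which the curvature is at most $C\Lambda n^\nu$.
\item A globally hyperbolic region containing the whole past of that diamond
carries an entropy current which obeys the second law and the covariant
entropy bound, and which puts entropy at least $cn/\Lambda$ in the diamond.
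\end{enumerate}}
\noindent
The proof is by explicit construction. Space is a network of $n$ identical
cells joined by necks. This idea comes from Montezuma~\cite{Mon}, who used
tree-like Gromov--Lawson sums~\cite{GroLaw} to obtain three-spheres with
scalar curvature at least $6$ and unbounded width. Positive scalar
curvature, however, only solves the constraints at one instant. One also
needs an evolution in which light can cross many necks and return. The new
ingredient is a cell that permits such an evolution without violating the
dominant energy condition.

\subsection{Outline}

In Sec.~\ref{sec-proj} we prove the existence theorem and show that $A(L)$
is at least the area of any cross-section of $L$. In Sec.~\ref{sec-ex} we
reduce the energy conditions to two inequalities on the Ricci tensor of
space, solve them, and deduce the large screen theorem. We also exhibit an
action for the matter, in which $\Lambda$ is the lowest vacuum energy. The
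consequences and limits of these results are discussed in
Sec.~\ref{sec-disc}.

\paragraph{Notation and conventions}
We use Planck units. Space-times are smooth, connected and time-oriented.
The {\em edge} of a diamond is $\partial J^+(q_-)\cap\partial J^-(q_+)$. The
area of a subset of a spacelike hypersurface is its $(D-2)$-dimensional
Hausdorff measure. Curvature is measured by the components of the Riemann
tensor in a comoving orthonormal frame. The constants $c$ and $C$ may change
from line to line, but never depend on $n$ or $\Lambda$.

\section{Projection without symmetry}
\label{sec-proj}

\subsection{Slices and screens}
\label{sec-defs}

Let $\Gamma_y(\lambda)$ be a smooth family of affinely parametrized
light-rays, labelled by $D-2$ coordinates $y$, which are either orthogonal
to a spacelike surface or emitted from a point. The area element is
\begin{equation}
\cA(y,\lambda)=\left[\det g(\partial_i\Gamma,\partial_j\Gamma)\right]^{1/2},
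\end{equation}
and the expansion is $\theta=\partial_\lambda\ln\cA$. The vectors
$\partial_i\Gamma$ are orthogonal to the null tangent $k$. Hence any
cross-section $\lambda=\lambda(y)$ has area element $\cA$, however it is
tilted.

A {\em null slice} is a closed set $L$ which, up to finitely many points, is
covered by rays from countably many such families. We require that each ray
meet $L$ in an interval $I_y$ of its parameter, and we call this segment a
{\em generator}. No interior point of a generator may be a focal point or
lie on another generator. Caustics and crossings are allowed at endpoints.
A {\em null slicing} is a continuous function whose level sets are null
slices.

A {\em screen} for $L$ is a measurable choice of countably many points on
each generator, such that the generator is covered by segments which start
at those points and along which $\cA$ does not increase. These segments form
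the light-sheets of the screen. The area of the screen is the integral over
$y$ of the sum of $\cA$ at the chosen points. As in Ref.~\cite{Bou99}, a
screen may lie on the boundary of space-time. We then use the limiting value
of $\cA$, which may be infinite.

Where entropy is needed we use the theorem of Flanagan, Marolf and
Wald~\cite{FMW}. Suppose that $D=4$ and that an entropy current $s^a$
satisfies
\begin{equation}
(s_ak^a)^2\leq\frac{1}{16\pi}T_{ab}k^ak^b,\qquad
|k^ak^b\nabla_as_b|\leq\frac{\pi}{4}T_{ab}k^ak^b
\label{eq-FMW}
\end{equation}
for all null $k^a$. Then on any segment of a generator with $\theta\leq0$,
the flux $\int|s_ak^a|\cA\,d\lambda$ is at most a quarter of the initial
value of $\cA$. In particular, the covariant bound holds on every
light-sheet.

\subsection{Null slicings}

We now construct a null slicing of an arbitrary globally hyperbolic $M$. Let
$\Sigma$ be a smooth spacelike Cauchy surface~\cite{BerSan}, with future
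unit normal $u$. If $\Sigma$ is non-compact, choose a function $f$ on it
with no critical points~\cite{Hir}. If it is compact, choose a Morse
function whose only local extrema are one minimum, $y_{\min}$, and one
maximum, $y_{\max}$~\cite{Mor}. The {\em shadow} of an event $x$ is the
compact set $S(x)=(J^+(x)\cup J^-(x))\cap\Sigma$. Define
\begin{equation}
F(x)=\begin{cases}
\min_{S(x)}f, & x\in J^+(\Sigma),\\
\max_{S(x)}f, & x\in J^-(\Sigma).
\end{cases}
\end{equation}
Shadows along a causal curve are nested on each side of $\Sigma$, so $F$
does not increase towards the future.

The function $F$ is continuous. To see this, let $x_j\to x$. The shadows
$S(x_j)$ lie in a fixed compact set, and their limit points lie in $S(x)$
because the causal relation is closed. This suffices if $x\in\Sigma$, where
$S(x)=\{x\}$. If $x\notin\Sigma$, every point of $S(x)$ is a limit of points
of $\Sigma$ that are timelike related to $x$, and each of those lies in
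$S(x_j)$ for large $j$. Thus $S(x_j)\to S(x)$.

Consider a value $F_0$ of $f$ which is not an extremal value. From each
regular point $y$ of $\{f=F_0\}$, let $\Gamma_y$ be the light-ray with
tangent
\begin{equation}
k=u+\nabla f/|\nabla f|,
\end{equation}
extended in both directions. Since $F$ is monotonic along $\Gamma_y$, the
ray meets $L=\{F=F_0\}$ in an interval. We claim that these rays cover $L$,
except for the finitely many saddle points of $f$ on $L$.

Take $x\in L\cap I^+(\Sigma)$, and let $y$ minimize $f$ on $S(x)$. The point
$y$ is not a local minimum of $f$, so it is not in the open set $I^-(x)$. It
is therefore joined to $x$ by a light-ray, with initial tangent $u+e$, say.
Let $x'$ be a point of this ray close to $y$. Near $y$, the set
$S(x')\subset S(x)$ is bounded by a smooth surface through $y$ with inward
normal $e$. Since $f\geq f(y)$ on this set, $\nabla f(y)$ is a non-negative
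multiple of $e$. If it vanished, the Hessian of $f$ would be non-negative on
a half-space, hence everywhere, and the non-degenerate critical point $y$
would be a local minimum. So $\nabla f(y)\neq0$, and the ray is $\Gamma_y$.
The argument for $x\in I^-(\Sigma)$ is the time reverse.

Next suppose that $\Gamma_y$, to the future of $\Sigma$, passes through a
focal point or meets another ray of the family. Every later point of
$\Gamma_y$ can then be reached by a timelike curve from a regular point of
$\{f=F_0\}$ (Ref.~\cite{ONe}, Theorem 10.51 and Proposition 10.46). Its
shadow contains a neighborhood of that regular point, so $F<F_0$ there, and
the ray has left $L$. The same holds to the past. Hence $L$ is a null slice.
For non-compact $\Sigma$ this completes the construction.

For compact $\Sigma$, the function $F$ takes its extremal values exactly on
the disjoint sets $J^+(y_{\min})$ and $J^-(y_{\max})$. We slice these by
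light-cones. Let $\gamma(v)$, $v\geq0$, be a future-inextendible timelike
curve from $y_{\min}$. On $J^+(y_{\min})$, subtract from $F$ the function
\begin{equation}
v(x)=\sup\{v:\gamma(v)\in J^-(x)\}.
\end{equation}
It is finite by global hyperbolicity and vanishes on
$\partial J^+(y_{\min})$. It is continuous, since
$\{v\geq v_0\}=J^+(\gamma(v_0))$ is closed and
$\{v>v_0\}=I^+(\gamma(v_0))$ is open. Its level sets are the cones
$\partial J^+(\gamma(v_0))$. These are null slices, because a ray leaves
such a cone after a conjugate point or a crossing. Treating $J^-(y_{\max})$
in the time-reversed way, we obtain a null slicing of all of $M$.

\subsection{The recipe}

The screen of a null slice $L$ is found as follows.
\begin{enumerate}
\item On each generator, $G=\cA^{1/(D-2)}$ obeys Raychaudhuri's equation,
\begin{equation}
G''=-\frac{\sigma_{ab}\sigma^{ab}+R_{ab}k^ak^b}{D-2}\,G\leq0 ,
\end{equation}
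where $\sigma_{ab}$ is the shear. So $G$ is concave on $I_y$.
\item If $\theta$ vanishes inside $I_y$, mark the first point of the closed
interval on which it does so. This is a preferred screen point in the sense
of Ref.~\cite{Bou99}.
\item Otherwise $\cA$ is monotonic. Mark the end of the generator at which
it is larger. This end is either on the boundary of space-time or at a point
where the ray leaves $L$.
\end{enumerate}
By concavity, $\cA$ does not increase in either direction away from the
marked point. The marked points thus form a screen, and its area is
$A(L)$. (The integrand in Eq.~(\ref{eq-AL}) is measurable because $L$ is
closed.) In any other screen, each point of a generator is covered from a
point at which $\cA$ is at least as large. Its area is therefore at least
$A(L)$. This proves the screen existence theorem.

The screen has at most two light-sheets, one in each direction along $L$. If
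Eq.~(\ref{eq-FMW}) holds, each carries entropy at most $A(L)/4$. No
smoothness of the screen is needed here, since the bound holds generator by
generator.

We shall also need a lower bound on $A(L)$. Let $\Sigma$ be any smooth
spacelike Cauchy surface. Each ray $\Gamma_y$ crosses it once,
transversally, at a parameter $\lambda_0(y)$ that depends smoothly on $y$.
The map $y\mapsto\Gamma_y(\lambda_0(y))$ has Jacobian
$\cA(y,\lambda_0(y))$. By the area formula,
\begin{equation}
\Area(L\cap\Sigma)\leq\int_{\lambda_0(y)\in I_y}dy\,\cA(y,\lambda_0(y))
\leq A(L).
\label{eq-cut}
\end{equation}

\section{Universes with large screens}
\label{sec-ex}

\subsection{The space-time}

Let $(\Sigma,h)$ be a closed connected three-manifold with Ricci eigenvalues
$\mu_1\leq\mu_2\leq\mu_3$ and scalar curvature $R_h$. Suppose that
everywhere
\begin{equation}
\mu_1\geq-\frac38,\qquad \mu_1+\mu_2\geq\frac{7}{16}.
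\label{eq-pinch}
\end{equation}
We consider the recollapsing universe
\begin{equation}
ds^2=\ell^2\left[-dt^2+a(t)^2h\right],\qquad a=\cos mt,\qquad
|t|<\frac{\pi}{2m},
\label{eq-metric}
\end{equation}
with $m^2=1/5$ and $\ell^2=1/(160\Lambda)$. We set $\ell=1$, so that
$\Lambda=1/160$, and restore $\ell$ in the final estimates.

In an orthonormal frame that diagonalizes the Ricci tensor of $h$, the
Einstein tensor is diagonal:
\begin{equation}
G_{00}=\frac{R_h}{2a^2}+\frac{3\dot a^2}{a^2},\qquad
G_{ii}=\frac{\mu_i-R_h/2}{a^2}-\frac{2\ddot a}{a}-\frac{\dot a^2}{a^2}.
\end{equation}
Using $\ddot a=-m^2a$ and $\dot a^2=m^2(1-a^2)$, we find the density and
principal pressures of the matter:
\begin{align}
8\pi\rho&=\frac{R_h/2+3m^2}{a^2}-3m^2-\Lambda,\label{eq-rho}\\
8\pi p_i&=\frac{\mu_i-R_h/2-m^2}{a^2}+3m^2+\Lambda.\label{eq-p}
\end{align}
Now $R_h-\mu_i\geq\mu_1+\mu_2$ and $a\leq1$. Therefore
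\begin{align}
8\pi(\rho+p_i)&=\frac{\mu_i+2m^2}{a^2}
\geq\frac{1}{a^2}\left(\frac25-\frac38\right)=\frac{1}{40a^2},
\label{eq-nec}\\
8\pi(\rho-p_i)&=\frac{R_h-\mu_i+4m^2}{a^2}-6m^2-2\Lambda\nonumber\\
&\geq\frac{1}{a^2}\left(\frac{7}{16}-\frac25-\frac1{80}\right)
=\frac{1}{40a^2},
\label{eq-dec}\\
8\pi\Big(\rho+\sum_ip_i\Big)&=6m^2+2\Lambda>0.
\end{align}
The dominant and strong energy conditions hold strictly. This is
property~1.

In conformal time, $d\eta=dt/a$, the metric becomes
\begin{equation}
ds^2=\frac{-d\eta^2+h}{\cosh^2m\eta},\qquad-\infty<\eta<\infty .
\label{eq-conf}
\end{equation}
It has the causal structure of a static product of the whole real line with
a compact space. So it is globally hyperbolic, and each inextendible
timelike curve has the entire space-time in its past and in its future. This
is property~2. (Collapse without horizons is familiar from
Ref.~\cite{Tip}.)

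It remains to find solutions of Eq.~(\ref{eq-pinch}) that branch.

\subsection{The cell}

We construct a cell $P$, diffeomorphic to a three-sphere with three balls
removed, which satisfies Eq.~(\ref{eq-pinch}) and can be glued smoothly to
copies of itself.

Two piecewise linear concave functions will be used. In each case we round
off the corner by convolution with an even, non-negative, smooth kernel of
unit mass, supported in $[-10^{-3},10^{-3}]$. The result is concave, is no
larger than the original function, and has slope between the two original
slopes. It is unchanged farther than $10^{-3}$ from the corner.

\subsubsection*{The neck}

A ball of radius $3\pi/8$ in the unit three-sphere has metric
\begin{equation}
\frac{dr^2}{W(z)}+r^2d\Omega_2^2,\qquad z=r^2,\qquad
z\leq z_b\equiv\sin^2\frac{3\pi}{8}=0.8535\ldots,
\label{eq-neck}
\end{equation}
with $W=1-z$. We replace $W$ by the rounded version of
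\begin{equation}
\min\left\{1-z,\ \frac{3}{16}\left(z-\frac1{20}\right)\right\},
\end{equation}
and restrict to $1/20\leq z\leq z_b$. The corner is at $z=0.85$, so the
metric is unchanged near $z_b$.

The sectional curvatures of radial and tangential planes are
\begin{equation}
K_r=-\frac{dW}{dz}\in\left[-\frac3{16},1\right],\qquad
K_t=\frac{1-W}{z}\geq1 .
\end{equation}
The Ricci eigenvalues are $2K_r$ and, twice, $K_r+K_t$. Since
$K_r\leq K_t$,
\begin{equation}
\mu_1=2K_r\geq-\frac38,\qquad\mu_1+\mu_2=3K_r+K_t\geq\frac7{16},
\end{equation}
as required. In terms of proper distance $x$ from the inner boundary,
$r=20^{-1/2}\cosh(\sqrt3\,x/4)$ for small $x$. This is even in $x$, so two
necks join smoothly along their inner boundaries.

\subsubsection*{The junction}

The unit sphere does not contain three disjoint balls of radius $3\pi/8$.
We make room for them by lengthening a great circle. Consider
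\begin{equation}
\frac{dw^2}{V(z)}+V(z)\,d\phi^2+w^2d\chi^2,\qquad z=w^2,\qquad
V(z)=1-\int_0^z\frac{E(z')}{z'}\,dz',
\label{eq-junction}
\end{equation}
where $\chi$ has period $2\pi$. For $E=z$ this is the unit sphere. We take
$E$ to be the rounded version of
\begin{equation}
\min\left\{z,\ \frac34+\frac z8\right\}.
\end{equation}
The corner is at $z=6/7=0.8571\ldots$, so $V=1-z$ on a neighborhood of
$0\leq z\leq z_b$.

With subscripts denoting derivatives, the sectional curvature of the
$(w,\phi)$ plane is $-V_{ww}/2$, and that of the other two coordinate planes
is $-V_w/(2w)$. The Ricci tensor is diagonal. Since $wV_w=-2E$, its
eigenvalues are
\begin{equation}
2E_z,\qquad2E_z,\qquad2E/z .
\end{equation}
Here $E_z\geq1/8$ and $E(0)=0$, so all three are at least $1/4$. Thus
Eq.~(\ref{eq-pinch}) holds.

The function $V$ is strictly decreasing. By concavity, $z/2\leq E\leq z$ on
$[0,2]$, so $V$ has a simple zero at some $z_1\in[1,2]$. The $\phi$ circle
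closes off smoothly there if its period is $2\pi\kappa$, with
\begin{equation}
\kappa=\frac{2}{|V_w|}\bigg|_{z_1}=\frac{\sqrt{z_1}}{E(z_1)}
=\frac{8\sqrt{z_1}}{6+z_1}\geq\frac87 .
\end{equation}
The inequality holds because $\sqrt z/(6+z)$ increases on $[1,2]$. With this
period, Eq.~(\ref{eq-junction}) is a smooth metric on $S^3$.

Place three points on the circle $w=0$, at $\phi_j=2\pi\kappa j/3$. In the
unit sphere, the closed ball of radius $3\pi/8$ about such a point lies in
the region $z\leq z_b$, $|\phi-\phi_j|\leq3\pi/8$. Our metric is exactly
round in these regions, and they are disjoint because
\begin{equation}
\frac{2\pi\kappa}{3}\geq\frac{16\pi}{21}>\frac{3\pi}{4}.
\end{equation}
We replace each of the three balls by a neck. The result is the cell $P$.

\subsection{The network}

There is an $\epsilon>0$ such that, for every large even $n$, some simple
trivalent graph on $n$ vertices has the following expansion
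property~\cite{Bol}: every set of $j\leq n/2$ vertices is joined to its
complement by at least $\epsilon j$ edges.

Put a copy $P_v$ of the cell at each vertex $v$, and join necks along the
edges. The rotation $\phi\to\phi+2\pi\kappa/3$ identifies the three boundary
spheres of $P$. For every edge we glue by this identification followed by
$\chi\to-\chi$. The union of two adjacent cells is then always isometric to
the same connected manifold $Q$. We obtain a smooth closed manifold
$\Sigma_n$ satisfying Eq.~(\ref{eq-pinch}), and we let $M_n$ be the
corresponding space-time~(\ref{eq-metric}).

Balls in the graph grow by a factor of at least $1+\epsilon/3$ per step
until they contain more than half of the vertices. Hence
\begin{equation}
\Vol\Sigma_n=n\Vol P,\qquad\operatorname{diam}\Sigma_n\leq C\ln n .
\label{eq-diam}
\end{equation}
Moreover, there is a constant $c_1>0$, independent of $n$, such that every
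open set $U\subset\Sigma_n$ satisfies
\begin{equation}
\Area(\partial U)\geq c_1\min\{\Vol U,\ \Vol(\Sigma_n\setminus U)\}.
\label{eq-iso}
\end{equation}
This transfer of expansion from a graph to a manifold is standard (see,
e.g., Ref.~\cite{Bus}), and we include the argument.

We may assume that $\Area(\partial U)$ is finite. The indicator function
$1_U$ then has bounded variation, and its variation measure is dominated by
area on $\partial U$~\cite{AFP}. Let $\omega_v$ be the mean of $1_U$ on
$P_v$. For adjacent vertices, the $L^1$ Poincar\'e inequality on $Q$ gives
\begin{equation}
\int_{P_v}|1_U-\omega_v|+|\omega_v-\omega_{v'}|
\leq C\Area\big(\partial U\cap(P_v\cup P_{v'})\big).
\label{eq-poinc}
\end{equation}
Let $\bar\omega$ be a median of the $\omega_v$. Apply the expansion property
to $\{v:\omega_v>b\}$ for $b>\bar\omega$ and to $\{v:\omega_v<b\}$ for
$b<\bar\omega$, and integrate over $b$. This yields
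\begin{equation}
\epsilon\sum_v|\omega_v-\bar\omega|\leq
\sum_{\rm edges}|\omega_v-\omega_{v'}| .
\end{equation}
No point lies in more than five of the sets $P_v\cup P_{v'}$. Summing
Eq.~(\ref{eq-poinc}) over edges therefore gives
$\int|1_U-\bar\omega|\leq C\Area(\partial U)$. The left side equals
$(1-\bar\omega)\Vol U+\bar\omega\Vol(\Sigma_n\setminus U)$, which proves
Eq.~(\ref{eq-iso}).

\subsection{Screens and diamonds}

We identify $\Sigma_n$ with the Cauchy surface $\eta=0$, on which $a=1$. Let
$F$ be any null slicing of $M_n$, or of any region containing this surface.
Choose $F_0$ so that $\{F<F_0\}$ and $\{F>F_0\}$ each occupy at most half of
the volume of $\Sigma_n$, and let $L=\{F=F_0\}$.

If $L\cap\Sigma_n$ has infinite area, then $A(L)=\infty$ by
Eq.~(\ref{eq-cut}). Otherwise it has zero volume, so
$U=\{F<F_0\}\cap\Sigma_n$ has exactly half of the volume. By continuity,
$\partial U\subset L$. Eqs.~(\ref{eq-cut}) and~(\ref{eq-iso}) give
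\begin{equation}
A(L)\geq\Area(L\cap\Sigma_n)\geq\frac{c_1}{2}\,\ell^2\,n\Vol P
=\frac{cn}{\Lambda}.
\label{eq-big}
\end{equation}
This is property~3. It applies in particular to the slicing by an observer's
past light-cones.

Now fix $x_0\in\Sigma_n$, and let $d(x)$ be the $h$-distance from $x_0$. The
level sets of $d$ have zero volume, so there is a radius $\tau$ at which the
ball $\{d<\tau\}$ has half of the total volume. Let $q_\pm$ be the events at
$x_0$ with $\eta=\pm\tau$. By Eq.~(\ref{eq-conf}), their diamond and its
edge are
\begin{equation}
\{|\eta|+d\leq\tau\},\qquad\{\eta=0,\ d=\tau\}.
\end{equation}
The edge bisects $\Sigma_n$, so its area is at least $cn/\Lambda$.

The curvature of $h$ is bounded independently of $n$. The space-time
curvature is thus at most $C\Lambda/a^2$. In the diamond,
$1/a\leq\cosh m\tau$, and $\tau\leq C\ln n$ by Eq.~(\ref{eq-diam}). The
curvature there is at most $C\Lambda n^\nu$ for a fixed $\nu$. This is
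property~4.

Complicated topology is not needed for large edges. Replace the graph by a
balanced trivalent tree with $n$ vertices, and give the cells at its leaves
only one neck. Then $\Sigma$ is a three-sphere with volume at least $cn$ and
diameter at most $C\ln n$. By the coarea formula, some level set of $d$ has
area at least $cn/\ln n$. That level set is the edge of a diamond.

\subsection{Entropy}

A large area permits a large entropy but does not supply it. We now put the
entropy in, near the edge of the diamond.

Let $\mathcal V(r)=\Vol\{d<r\}$ in $\Sigma_n$. By the coarea formula and
Eq.~(\ref{eq-iso}), $\mathcal V'\geq c_1\mathcal V$ for almost all
$r\leq\tau$. Hence the outermost shell of the ball has volume
\begin{equation}
\mathcal V(\tau)-\mathcal V(\tau-1)\geq(1-e^{-c_1})\,\frac n2\Vol P .
\label{eq-shell}
\end{equation}

Let $M'=\{\eta+d<\tau+1\}$. This is the chronological past of an event
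slightly later than $q_+$. It is globally hyperbolic and contains
$J^-(q_+)$. Choose a smooth function $\psi:\Sigma_n\to[0,1]$ with
$|\nabla\psi|\leq1$, equal to $0$ for $d\leq\tau-3$ and to $1$ for
$d\geq\tau-1$. Fix a smooth non-decreasing function $\beta(\eta)$, equal to
$0$ for $\eta\leq-1$ and to $1$ for $\eta\geq0$. On $M'$ define
\begin{equation}
s^a=\frac{\delta}{\ell}\,\frac{\beta(\eta)\psi(x)}{a^3}\,u^a ,
\end{equation}
where $u^a$ is the comoving four-velocity and $\delta>0$ is a constant.
Since $\beta'\geq0$, the second law $\nabla_as^a\geq0$ holds.

Within $M'$, the current vanishes outside the interval $-1\leq\eta<4$, which
does not depend on $n$. In this interval $a$ is bounded below, so for every
null $k^a$,
\begin{equation}
(s_ak^a)^2\leq\frac{C\delta^2}{\ell^2}(u_ak^a)^2,\qquad
|k^ak^b\nabla_as_b|\leq\frac{C\delta}{\ell^2}(u_ak^a)^2 .
\end{equation}
On the other hand, Eq.~(\ref{eq-nec}) gives
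\begin{equation}
T_{ab}k^ak^b\geq\frac{(u_ak^a)^2}{320\pi\ell^2}.
\end{equation}
So Eq.~(\ref{eq-FMW}) holds throughout $M'$ for a small $\delta$ that is
independent of $n$ and $\Lambda$. Every light-sheet in $M'$ obeys the
covariant entropy bound. Yet by Eq.~(\ref{eq-shell}), the entropy on the
slice $\eta=0$ of the diamond is
\begin{equation}
S\geq\delta\,\ell^2\left[\mathcal V(\tau)-\mathcal V(\tau-1)\right]
\geq\frac{cn}{\Lambda}.
\end{equation}
This is property~5, and it completes the proof of the large screen theorem.
For large $n$, the matter entropy alone exceeds $N$.

\subsubsection*{A digression on the matter}

In Ref.~\cite{BDM}, $\Lambda$ is defined as the lowest vacuum energy that
the theory can attain. One may therefore ask whether our stress tensor comes
from an action with non-negative energy in all configurations. It does.

Consider an elastic medium~\cite{BeiSch}, described by a map $X$ from
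space-time to $\Sigma_n$ which has rank three and timelike fibers. Give the
target the metric
\begin{equation}
\gamma=\frac{1}{8\pi}\left(\mathrm{Ric}_h+2m^2h\right),
\end{equation}
which is positive definite by Eq.~(\ref{eq-pinch}). Let $b_i>0$ be the
eigenvalues of $\gamma_{IK}\,g^{ab}\partial_aX^K\partial_bX^J$. For a smooth
symmetric function $\rho(b)$, the action $-\int\rho\sqrt{-g}$ yields density
$\rho$ and pressures $p_i=2b_i\,\partial\rho/\partial b_i-\rho$. The
dominant energy condition becomes
\begin{equation}
0\leq b_i\frac{\partial\rho}{\partial b_i}\leq\rho\qquad
\mbox{for each }i.
\label{eq-offshell}
\end{equation}

Start from
\begin{equation}
\rho_0=\max\left\{\frac{b_1+b_2+b_3}{2}-\frac{3m^2+\Lambda}{8\pi},\
\frac{b_1}{2},\ \frac{b_2}{2},\ \frac{b_3}{2}\right\}.
\end{equation}
Each branch obeys Eq.~(\ref{eq-offshell}) where it is the largest. Define
$\rho$ by averaging $\rho_0(\xi_1b_1,\xi_2b_2,\xi_3b_3)$ over independent
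$\xi_i$, drawn from one smooth distribution with mean $1$ and support close
to $1$. This function is smooth and symmetric, and hence smooth in the
fields~\cite{Bal}. It still obeys Eq.~(\ref{eq-offshell}), which is linear
in $\rho$ and invariant under rescaling of each $b_i$. It is non-negative
and tends to zero as the medium is diluted. Thus the dominant energy
condition holds in every configuration, and $\Lambda$ is the lowest vacuum
energy.

On $M_n$, take $X(t,x)=x$. Then $b_i=(\mu_i+2m^2)/(8\pi a^2)$, and the first
branch of $\rho_0$ equals the density in Eq.~(\ref{eq-rho}). It exceeds
$b_i/2$ by $(\rho-p_i)/2$, which by Eq.~(\ref{eq-dec}) is at least a fixed
fraction of the largest $b_j$. If the averaging is narrow enough, $\rho$
therefore coincides with the first branch near our solution. The pressures
are $b_i-\rho$, in agreement with Eq.~(\ref{eq-p}), so Einstein's equation
holds. The Bianchi identity gives $\nabla^aT_{ab}=0$, and this implies the
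field equation for $X$ because $dX$ has rank three.

Near the solution, the action is that of an ordinary sigma model plus a
constant. The use of a sigma model to balance spatial curvature goes back to
Ref.~\cite{OmePer}.

\section{Finite Holographic Theories}
\label{sec-disc}

\subsection{Summary}

The screen construction of Ref.~\cite{Bou99} needs no symmetry. Every
globally hyperbolic space-time has a null slicing, and under the null energy
condition each slice has a screen of least area. Granted the covariant
bound, the entire space-time can be stored on these screens.

The finite size of the de~Sitter screen does not generalize. In the
universes $M_n$ nothing is hidden behind a horizon, and yet no slicing keeps
the screens below $cn/\Lambda$. The excess does not rely on Planckian
curvature. Given a ceiling $K$ with $\Lambda\ll K\ll1$, choose $n$ of order
$(K/\Lambda)^{1/\nu}$. The curvature in the diamond then stays below $K$,
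while
\begin{equation}
\frac{S}{N}\geq c\left(\frac{K}{\Lambda}\right)^{1/\nu}.
\end{equation}
At fixed $K$, the violation grows as a power of $N$.

There is no conflict with the bound $4\pi/\Lambda$ on the area of a
connected black hole horizon~\cite{HSN}. Each neck is small. The total area
is large because an observer can probe many necks in a single experiment,
which is impossible in spherical symmetry.

\subsection{What $\Lambda$ does not fix}

It follows that $\Lambda$, the energy conditions, the second law and the
covariant bound together place no limit on observable entropy in four
dimensions. A theory with $e^N$ states cannot describe every causal diamond
that they allow. The conclusion drawn in Ref.~\cite{BDM} for $D>4$ thus
extends to $D=4$: some further restriction on the matter or on the class of
space-times is needed.

Our results leave room for such restrictions. The universes $M_n$ recollapse,
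so they say nothing against the $N$-bound for observers who reach a
de~Sitter future. The matter was designed for the purpose. We have not shown
long-time stability, nor that sound is subluminal in configurations far from
the solution.

The entropy current is phenomenological, as in Ref.~\cite{FMW}, and is not
derived from the elastic action. It is defined only on $M'$, which contains
all that the $N$-bound refers to. Some such restriction is unavoidable,
since Eq.~(\ref{eq-FMW}) forces the total entropy to vanish at the final
singularity of $M_n$. Matter carrying this entropy would have to alter the
geometry somewhere outside the past of $q_+$. Properties 1--4 do not involve
the current.

Whether screens of unbounded area can be observed in four dimensions with
dust or Maxwell fields alone, or in vacuum, remains open.

\end{document}
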